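\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hB}{\widehat{\mathbb{B}}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\Ht}{\mathop{\rm ht}\nolimits}
\newcommand{\vpi}{\varpi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\bv}{\beta^{\vee}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother
\numberwithin{equation}{subsection}

\theoremstyle{plain}
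\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\newtheorem*{icor}{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{irem}{Remark}

\begin{document}

\setlength{\baselineskip}{17pt}
\setcounter{section}{-1}

\title{{\Large\bf Path Model for an Extremal Weight Module \\
of Arbitrary Extremal Weight \\ over a Quantum Kac--Moody Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integral weight $\lambda$ of every symmetrizable Kac--Moody
algebra, we embed a crystal of lifted Lakshmibai--Seshadri paths of
shape $\lambda$ into the crystal base of the extremal weight module
$V(\lambda)$. This gives a path model for the connected component of
the extremal element $u_{\lambda}$. That component is a regular
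covering of the component of the straight line in Littelmann's
crystal, and the covering is trivial exactly when the stabilizer of
$\lambda$ is generated by reflections. We also show that in
indefinite type the embedding need not be surjective.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $\Fg$ be a symmetrizable Kac--Moody algebra with Weyl group $W$
and integral weight lattice $P$. Two crystals are attached to each
$\lambda \in P$. One is the crystal base $\CB(\lambda)$ of Kashiwara's
extremal weight module $V(\lambda)$ \cite{Kas1}. The other is
Littelmann's crystal $\BB(\lambda)$ of Lakshmibai--Seshadri (LS) paths
of shape $\lambda$ \cite{L}. We write $\CB_{0}(\lambda)$ and
$\BB_{0}(\lambda)$ for the connected components of the extremal
element $u_{\lambda}$ and of the straight line
$\pi_{\lambda}(t)=t\lambda$, respectively. If $W\lambda$ contains a
dominant or an antidominant weight, then the two crystals are connected
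and isomorphic, by the theorem of Kashiwara \cite{Kas2} and
Joseph \cite{J}.

For the remaining weights, the comparison was begun by Naito and
Sagaki \cite{NS1}, who proved that
$\CB(\vpi_{i}) \cong \BB_{0}(\vpi_{i})$ for a level-zero fundamental
weight $\vpi_{i}$ of an affine Lie algebra. They extended this to
multiples of $\vpi_{i}$ in \cite{NS2}, and showed in \cite{NS3} that
it fails for general level-zero weights. Ishii, Naito, and Sagaki
\cite{INS} then realized $\CB(\lambda)$ by semi-infinite LS paths in
untwisted affine type; the twisted types are treated by Nomoto and by
Adachi and Koike (see \cite{AK}). These results rest on the structure
theory of level-zero modules \cite{Kas3}, \cite{BN}. In indefinite
type, all results known to us concern rank $2$: after the case
$\lambda=\Lambda_{1}-\Lambda_{2}$ of Sagaki and Yu \cite{SY}, Hiasa
\cite{H1} proved that $\CB_{0}(\lambda) \cong \BB_{0}(\lambda)$ in
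hyperbolic rank $2$, by means of polyhedral realizations.

In this paper we determine the relation between $\CB_{0}(\lambda)$ and
$\BB_{0}(\lambda)$ with no assumption on $\Fg$ or $\lambda$. Let
$W_{\lambda}$ be the stabilizer of $\lambda$ in $W$, let
$W_{\lambda}^{0}$ be the normal subgroup generated by the reflections
in $W_{\lambda}$, and set $\Gamma_{\lambda}:=W_{\lambda}/W_{\lambda}^{0}$.

\begin{ithm} \label{ithm:cover}
For every $\lambda \in P$, there is a unique strict morphism
$\Phi_{\lambda}:\CB_{0}(\lambda) \rightarrow \BB_{0}(\lambda)$ of
crystals with $\Phi_{\lambda}(u_{\lambda})=\pi_{\lambda}$, and it is
surjective. The group $\Gamma_{\lambda}$ acts freely on
$\CB_{0}(\lambda)$ by crystal automorphisms, and its orbits are the
fibers of $\Phi_{\lambda}$.
\end{ithm}

\begin{icor}
There is an isomorphism $\CB_{0}(\lambda) \cong \BB_{0}(\lambda)$
sending $u_{\lambda}$ to $\pi_{\lambda}$ if and only if $W_{\lambda}$
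is generated by reflections.
\end{icor}

Theorem~\ref{ithm:cover} comes from a path model that is not confined
to one component. Let $\hB(\lambda)$ be the set obtained by replacing
the orbit $W\lambda=W/W_{\lambda}$ with $W/W_{\lambda}^{0}$ in the
definition of an LS path (see \S\ref{subsec:lift}). We call its
elements lifted LS paths. Let $\hB_{0}(\lambda)$ be the connected
component of the straight line whose direction is the identity coset.

\begin{ithm} \label{ithm:emb}
For every $\lambda \in P$, the root operators make $\hB(\lambda)$ a
crystal, and there is a strict embedding
$\Psi_{\lambda}:\hB(\lambda) \hookrightarrow \CB(\lambda)$ which
restricts to an isomorphism $\hB_{0}(\lambda) \cong \CB_{0}(\lambda)$.
It sends each path with final direction $\ge z$ into the crystal base
of the Demazure submodule generated by the extremal vector attached
to $z$.
\end{ithm}

We also describe the image of $\Psi_{\lambda}$, and give a closed
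formula for the path attached to an element of the image
(Theorem~\ref{thm:emb}). In view of the affine case, one might expect
$\Psi_{\lambda}$ to be always bijective. This is false.

\begin{ithm} \label{ithm:non}
Assume that $\Fg$ is of rank $2$ and of indefinite type, and that
$W\lambda$ contains neither a dominant nor an antidominant weight.
Then, for all sufficiently large $N$, the embedding $\Psi_{N\lambda}$
is not surjective, and the LS paths of shape $N\lambda$ do not give the
characters of the Demazure submodules of $V(N\lambda)$.
\end{ithm}

\begin{irem}
The idea of lifting the directions of a path is taken from \cite{INS};
for level-zero dominant weights in untwisted affine type,
$\hB(\lambda)$ is their crystal of semi-infinite LS paths. The idea of
multiplying an element until it splits into extremal factors is due to
Kashiwara \cite{Kas2}, and is also the basis of \cite{NS1}. The
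embedding into tensor products from \cite{BN}, which those affine
proofs use, is not available in general. We replace it with a
partially defined product on crystal bases, in the spirit of standard
monomial theory (cf.\ \cite{KNS} for level-zero weights). We do not
reprove the isomorphism of the entire crystals in affine type, and we
do not determine when $\Psi_{\lambda}$ is surjective in indefinite type.
\end{irem}

In \S\ref{sec:pre} we collect the published results that we use. In
\S\ref{sec:tools} we construct the product, and compute the stabilizer
of $u_{\lambda}$. In \S\ref{sec:paths} we define lifted LS paths and
study products of extremal elements. The theorems above are proved in
\S\ref{sec:main}.

\section{Preliminaries and Notation.}
\label{sec:pre}

\subsection{Quantized universal enveloping algebras.}

Let $\alpha_{i}$, $\av_{i}$, $r_{i}$, and $\Lambda_{i}$ $(i \in I)$ be
the simple roots, simple coroots, simple reflections, and fundamental
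weights of $\Fg$; the lattice $P$ contains all $\alpha_{i}$ and
$\Lambda_{i}$. Let $Q$ be the root lattice and $R_{+}$ the set of
positive real roots. We fix a linear form $\Ht$ on $\BQ \otimes P$
with $\Ht \alpha_{i}=1$ for all $i$, and call it the height.

We put $U:=U_{q}(\Fg)$, with Chevalley generators $E_{i}$, $F_{i}$ and
positive and negative parts $U^{\pm}$. The coproduct is given by
$E_{i} \mapsto E_{i} \otimes t_{i}^{-1}+1 \otimes E_{i}$ and
$F_{i} \mapsto F_{i} \otimes 1+t_{i} \otimes F_{i}$. The notation
$v \propto v'$ means that $v=av'$ for a nonzero scalar $a$.

Kashiwara operators and root operators are both written $e_{i}$,
$f_{i}$. A morphism of crystals is strict if it preserves $\wt$,
$\ve_{i}$, $\vp_{i}$ and commutes with all $e_{i}$, $f_{i}$. On
$b_{1} \otimes \cdots \otimes b_{N}$, the operator $e_{i}$
(resp.\ $f_{i}$) acts on the leftmost (resp.\ rightmost) factor at
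which
\begin{equation} \label{eq:tensor}
\ve_{i}(b_{k})-\sum_{j<k}(\wt b_{j})(\av_{i})
\end{equation}
is maximal, and this maximum is the value of $\ve_{i}$. For normal
crystals this is the usual signature rule. The action of $w \in W$ on
a normal crystal is written $b \mapsto wb$.

\subsection{Crystal base of the modified algebra.}

We use the following results of \cite[\S\S2--5]{Kas1} (see also
\cite[\S2.2]{Kas3} and \cite[Theorem 25.2.1]{Lu}). The modified
algebra $\bigoplus_{\lambda} Ua_{\lambda}$ has a normal crystal base
$\bigsqcup_{\lambda}\CB(Ua_{\lambda})$, and
$\CB(Ua_{\lambda}) \cong
\CB(\infty) \otimes \CT_{\lambda} \otimes \CB(-\infty)$.
We abbreviate $b_{1} \otimes t_{\lambda} \otimes b_{2}$ to
$[b_{1},\lambda,b_{2}]$, so that
$u_{\lambda}=[u_{\infty},\lambda,u_{-\infty}]$. For dominant $\mu$ and
$\nu$, there is a strict embedding
\begin{equation} \label{eq:munu}
\CB(\mu) \otimes \CB(-\nu) \hookrightarrow \CB(Ua_{\mu-\nu}), \qquad
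u_{\mu} \otimes u_{-\nu} \mapsto u_{\mu-\nu}.
\end{equation}
Put $|b_{1}|:=-\Ht\wt b_{1}$. The global basis satisfies
\begin{equation} \label{eq:tri}
G([b_{1},\lambda,b_{2}]) \in G(b_{1})G(b_{2})a_{\lambda}+
\sum_{\Ht \xi<|b_{1}|} U^{-}_{-\xi}U^{+}a_{\lambda}.
\end{equation}
For reasons of weight, the error term vanishes if $b_{1}=u_{\infty}$
or $b_{2}=u_{-\infty}$.

Conjugation by the $\ast$-operation defines a second crystal structure
$e_{i}^{\ast},f_{i}^{\ast},\ve_{i}^{\ast},\vp_{i}^{\ast}$, and a second
action $x^{\ast}b:=(x(b^{\ast}))^{\ast}$ of $x \in W$. The map
$x^{\ast}$ is an isomorphism
$\CB(Ua_{\lambda}) \rightarrow \CB(Ua_{x\lambda})$ for the first
crystal structure. For $b \in \CB(Ua_{\lambda})$, we write
\[
x^{\ast}b=[b_{1}^{x},\,x\lambda,\,b_{2}^{x}].
\]
For all $b_{1} \in \CB(\infty)$ and $b_{2} \in \CB(-\infty)$, we have
\begin{equation} \label{eq:jump}
\vp_{i}(b_{1})+\ve_{i}^{\ast}(b_{1}) \ge 0, \qquad
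\ve_{i}(b_{2})+\vp_{i}^{\ast}(b_{2}) \ge 0.
\end{equation}

\subsection{Crystal base of an extremal weight module.}
\label{subsec:ext}

The results here are from \cite[Proposition 8.2.2]{Kas1} and
\cite[\S3]{Kas3}; see also \cite[\S4.1]{NS4}. The module $V(\lambda)$
is the universal integrable module generated by an extremal vector
$v_{\lambda}$ of weight $\lambda$, and
$\CB(\lambda)=\{b \in \CB(Ua_{\lambda}) \mid b^{\ast}
\text{ is extremal}\}$. The vectors $v(b):=G(b)v_{\lambda}$ with
$b \in \CB(\lambda)$ form a basis of $V(\lambda)$, and $v(b)=0$ for
$b \notin \CB(\lambda)$. For $x \in W$, let
$v^{\lambda}_{x} \in V(\lambda)$ be the extremal vector obtained by
applying $x$ to $v_{\lambda}$. Then
$x^{\ast}\CB(\lambda)=\CB(x\lambda)$, and the isomorphism
$V(x\lambda) \cong V(\lambda)$, $v_{x\lambda} \mapsto v_{x}^{\lambda}$,
respects the global bases:
\begin{equation} \label{eq:base}
v(b)=G(x^{\ast}b)\,v^{\lambda}_{x}.
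\end{equation}
Let $b=[b_{1},\lambda,b_{2}] \in \CB(\lambda)$, and put
$n:=\lambda(\av_{i})$, $\ve:=\ve_{i}^{\ast}(b_{1})$,
$\vp:=\vp_{i}^{\ast}(b_{2})$. Then
\begin{gather}
\ve \le \max(n,0), \qquad \vp \le \max(-n,0), \label{eq:bound} \\
r_{i}^{\ast}b=
\begin{cases}
[(e_{i}^{\ast})^{\ve}b_{1},\ r_{i}\lambda,\ (e_{i}^{\ast})^{n-\ve}b_{2}]
 & \text{if } n \ge 0, \\[1mm]
[(f_{i}^{\ast})^{-n-\vp}b_{1},\ r_{i}\lambda,\ (f_{i}^{\ast})^{\vp}b_{2}]
 & \text{if } n \le 0.
\end{cases} \label{eq:rstar}
\end{gather}
In particular $r_{i}^{\ast}r_{i}u_{\lambda}=u_{r_{i}\lambda}$. Hence
the element $u^{\lambda}_{x}:=xu_{\lambda}$ satisfies
$x^{\ast}u^{\lambda}_{x}=u_{x\lambda}$ and
$v(u^{\lambda}_{x})=v^{\lambda}_{x}$. We set
\[
\CB^{-}_{x}(\lambda):=\{b \in \CB(\lambda) \mid b_{2}^{x}=u_{-\infty}\},
\qquad
\CB^{+}_{x}(\lambda):=\{b \in \CB(\lambda) \mid b_{1}^{x}=u_{\infty}\}.
\]
By \eqref{eq:tri} and \eqref{eq:base}, the vectors $v(b)$ with
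$b \in \CB^{\pm}_{x}(\lambda)$ form a basis of the Demazure submodule
$U^{\pm}v^{\lambda}_{x}$. By the same formulas and induction on $d$,
\begin{equation} \label{eq:filt}
\sum_{\Ht\xi \le d}U^{-}_{-\xi}U^{+}v_{x}^{\lambda}
=\mathop{\rm span}\bigl\{v(b) \mid b \in \CB(\lambda),\
|b_{1}^{x}| \le d\bigr\}.
\end{equation}

\subsection{Multiple maps.}

For $m \ge 1$, there are injective maps $S_{m}$ on $\CB(\pm\infty)$
which fix $u_{\pm\infty}$, multiply $\wt$, $\ve_{i}$, $\vp_{i}$ by $m$,
and satisfy $S_{m}e_{i}=e_{i}^{m}S_{m}$ and
$S_{m}f_{i}=f_{i}^{m}S_{m}$ \cite{Kas2}. By \cite[\S2.1]{NS1}, the map
\[
S_{m}[b_{1},\lambda,b_{2}]:=[S_{m}b_{1},\,m\lambda,\,S_{m}b_{2}]
\]
has the same properties and commutes with $\ast$. It follows that
$S_{m}S_{n}=S_{mn}$, that $S_{m}$ commutes with both actions of $W$,
and that $S_{m}b \in \CB(m\lambda)$ if and only if $b \in \CB(\lambda)$.

\section{Some Tools for Crystal Bases.}
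\label{sec:tools}

\subsection{Products and leading terms.}

We call $\lambda,\mu \in P$ compatible if
$\lambda(\bv)\mu(\bv) \ge 0$ for all $\beta \in R_{+}$. Fix such a
pair. Then $v_{\lambda} \otimes v_{\mu}$ is extremal, so that there is
a homomorphism
\[
\Delta:V(\lambda+\mu) \rightarrow V(\lambda) \otimes V(\mu), \qquad
v_{x}^{\lambda+\mu} \mapsto v_{x}^{\lambda} \otimes v_{x}^{\mu}
\quad (x \in W).
\]
We grade $V(\lambda) \otimes V(\mu)$ by the height of the weight of the
first factor. The leading term of a nonzero vector is its nonzero
component of lowest degree. If $X \in U^{-}$ and $Y \in U^{+}$ are
weight vectors, then the formulas for the coproduct give
\begin{equation} \label{eq:lead}
XY(v_{x}^{\lambda} \otimes v_{x}^{\mu})=
a\,Xv_{x}^{\lambda} \otimes Yv_{x}^{\mu}+
\bigl(\text{terms of degree}>\Ht(x\lambda+\wt X)\bigr)
\end{equation}
with $a \ne 0$. For $c \in \CB(Ua_{\lambda+\mu})$, put
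$p_{x}(c):=x\lambda+\wt c_{1}^{x}$. Combining \eqref{eq:tri},
\eqref{eq:base}, and \eqref{eq:lead}, we obtain the following.

\begin{lem} \label{lem:lead}
For every $x \in W$, the vector $\Delta v(c)$ has no component of
degree less than $\Ht p_{x}(c)$. Its component of degree
$\Ht p_{x}(c)$ is
$\propto G(c_{1}^{x})v_{x}^{\lambda} \otimes G(c_{2}^{x})v_{x}^{\mu}$
{\rm(}which may be zero{\rm)}.
\end{lem}

For $b \in \CB_{x}^{-}(\lambda)$ and $b' \in \CB_{x}^{+}(\mu)$, we
define the product $b \cdot_{x} b' \in \CB(Ua_{\lambda+\mu})$ by
\begin{equation} \label{eq:prod}
x^{\ast}(b \cdot_{x} b'):=[b_{1}^{x},\ x(\lambda+\mu),\ (b')_{2}^{x}].
\end{equation}
Whenever we write $b \cdot_{x} b'$, it is understood that
$b \in \CB_{x}^{-}(\lambda)$ and $b' \in \CB_{x}^{+}(\mu)$. Clearly
$S_{m}(b \cdot_{x} b')=S_{m}b \cdot_{x} S_{m}b'$.

\begin{prop} \label{prop:unique}
Let $c=b \cdot_{x} b'$.

\noindent{\rm(1)} We have $c \in \CB(\lambda+\mu)$, and the leading
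term of $\Delta v(c)$ is $\propto v(b) \otimes v(b')$. In particular,
$c$ determines the pair $(b,b')$.

\noindent{\rm(2)} We have $p_{x}(c)=\wt b$, and
$\Ht p_{y}(c) \le \Ht \wt b$ for all $y \in W$. If equality holds,
then $c=b \cdot_{y} b'$, and hence $p_{y}(c)=\wt b$.
\end{prop}

\begin{proof}
The component in Lemma~\ref{lem:lead} is
$\propto v(b) \otimes v(b') \ne 0$. So $v(c) \ne 0$, and (1) follows.
The inequality in (2) is Lemma~\ref{lem:lead} for $y$. If it is an
equality, then
$G(c_{1}^{y})v_{y}^{\lambda} \otimes G(c_{2}^{y})v_{y}^{\mu}
\propto v(b) \otimes v(b')$. By \eqref{eq:base}, this forces
$y^{\ast}b=[c_{1}^{y},y\lambda,u_{-\infty}]$ and
$y^{\ast}b'=[u_{\infty},y\mu,c_{2}^{y}]$.
\end{proof}

\begin{prop} \label{prop:change}
Let $x \in W$, $\beta \in R_{+}$, and $y:=r_{\beta}x$. Assume that
$n:=(x\lambda)(\bv) \ge 0$ and $n':=(x\mu)(\bv) \ge 0$. Then
$\CB_{y}^{-}(\lambda) \subset \CB_{x}^{-}(\lambda)$ and
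$\CB_{x}^{+}(\mu) \subset \CB_{y}^{+}(\mu)$, and
\[
b \cdot_{x} b'=b \cdot_{y} b' \qquad \text{for all }
b \in \CB_{y}^{-}(\lambda) \text{ and } b' \in \CB_{x}^{+}(\mu).
\]
\end{prop}

\begin{proof}
Write $\beta=w\alpha_{i}$, and let $T_{w}$ be Lusztig's braid group
operator. Then $E_{\beta}:=T_{w}(E_{i}) \in U^{+}$ and
$F_{\beta}:=T_{w}(F_{i}) \in U^{-}$ \cite[\S40.1]{Lu}. Moreover
$T_{w}$ acts on integrable modules compatibly with its action on $U$,
and $T_{w}v^{\nu}_{z} \propto v^{\nu}_{wz}$
\cite[\S5.2 and Chapter 37]{Lu}. Applying $T_{w}$ to the $i$-string
through $v^{\nu}_{w^{-1}x}$, for $\nu=\lambda,\mu,\lambda+\mu$, we get
\[
F_{\beta}^{n}v_{x}^{\lambda} \propto v_{y}^{\lambda}, \qquad
E_{\beta}^{n'}v_{y}^{\mu} \propto v_{x}^{\mu}, \qquad
F_{\beta}^{n}v_{x}^{\lambda+\mu} \propto
E_{\beta}^{n'}v_{y}^{\lambda+\mu}.
\]
The first two relations give the asserted inclusions.

Put $X:=G(b_{1}^{y})$, $Y:=G((b')_{2}^{x})$, and $h:=\Ht\wt b$. Thus
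$Xv_{y}^{\lambda}=v(b)$ and $Yv_{x}^{\mu}=v(b')$. Consider the vector
\[
v:=XYE_{\beta}^{n'}v_{y}^{\lambda+\mu} \propto
XYF_{\beta}^{n}v_{x}^{\lambda+\mu},
\]
and let $C$ be the set of those $c \in \CB(\lambda+\mu)$ for which
$v(c)$ occurs in $v$. The first expression and \eqref{eq:filt} show
that $\Ht p_{y}(c) \ge h$ for all $c \in C$. In the second expression
we commute $F_{\beta}^{n}$ past $Y$; this puts $v$ in the space
\eqref{eq:filt} for $x$, with
$d=|b_{1}^{y}|+n\Ht\beta=\Ht(x\lambda)-h$. So $\Ht p_{x}(c) \ge h$ for
all $c \in C$ as well.

By \eqref{eq:lead}, the component of degree $h$ of $\Delta v$ is
$\propto Xv_{y}^{\lambda} \otimes YE_{\beta}^{n'}v_{y}^{\mu}
\propto v(b) \otimes v(b')$. Hence $v(b) \otimes v(b')$ occurs in
$\Delta v(c)$ for some $c \in C$. By Lemma~\ref{lem:lead}, this $c$
satisfies $\Ht p_{x}(c)=\Ht p_{y}(c)=h$, and
\[
G(c_{1}^{z})v_{z}^{\lambda} \otimes G(c_{2}^{z})v_{z}^{\mu}
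\propto v(b) \otimes v(b') \qquad \text{for } z=x,\,y.
\]
Therefore $b \cdot_{x} b'=c=b \cdot_{y} b'$.
\end{proof}

\subsection{Morphisms into tensor products.}

We keep the compatible pair $\lambda,\mu$.

\begin{prop} \label{prop:op}
Let $c=b \cdot_{x} b'$ and $i \in I$. Then $c$ and $b \otimes b'$ have
the same $\wt$, $\ve_{i}$, and $\vp_{i}$. If
$f_{i}(b \otimes b')=d \otimes d' \ne 0$, then
$f_{i}c=d \cdot_{y} d'$ for some $y \in \{x,r_{i}x\}$, and the same
holds for $e_{i}$. In the case of $f_{i}$, we can take $y=x$ unless
$\vp_{i}(b)=0<(x\mu)(\av_{i})$.
\end{prop}

\begin{proof}
Applying $x^{\ast}$, we may assume that $x$ is the identity $e$. Write
$b=[b_{1},\lambda,u_{-\infty}]$ and $b'=[u_{\infty},\mu,b_{2}]$, and put
$L:=b_{1} \otimes t_{\lambda}$ and $R:=t_{\mu} \otimes b_{2}$. Then
\[
b \otimes b'=L \otimes u_{-\infty} \otimes u_{\infty} \otimes R,
\qquad c=L \otimes R.
\]
Set $A:=\vp_{i}(b_{1})+\lambda(\av_{i})$ and
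$A':=\ve_{i}(b_{2})-\mu(\av_{i})$. Up to one common additive constant,
the numbers \eqref{eq:tensor} are $(A,0,0,A')$ for $b \otimes b'$ and
$(A,A')$ for $c$. By \eqref{eq:jump} and \eqref{eq:bound},
\begin{equation} \label{eq:AA}
\lambda(\av_{i}) \ge 0 \ \Rightarrow\ A \ge 0, \qquad
\mu(\av_{i}) \le 0 \ \Rightarrow\ A' \ge 0.
\end{equation}
By compatibility, one of these two hypotheses holds. So
$\max(A,A') \ge 0$, which proves the first assertion. If $e_{i}$ or
$f_{i}$ acts on the factor $L$ or $R$ of $b \otimes b'$, then it acts
on the same factor of $c$, and we can take $y=e$.

Suppose that $f_{i}$ acts on a middle factor. Then $A'<0=A$. By
\eqref{eq:AA} we have $\mu(\av_{i})>0$, so $\lambda(\av_{i}) \ge 0$;
also $\vp_{i}(b)=\max(A,0)=0$. From $A=0$, \eqref{eq:jump}, and
\eqref{eq:bound}, we get $\ve_{i}^{\ast}(b_{1})=\lambda(\av_{i})$.
Hence $b \in \CB_{r_{i}}^{-}(\lambda)$ by \eqref{eq:rstar}, and
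$c=b \cdot_{r_{i}} b'$ by Proposition~\ref{prop:change}. Since
$(r_{i}\mu)(\av_{i})<0$, the present case does not occur for this new
expression of $c$. So we can take $y=r_{i}$.

Suppose that $e_{i}$ acts on a middle factor. Then $A<0=A'$, and in
the same way $\lambda(\av_{i})<0$, $\mu(\av_{i}) \le 0$, and
$\vp_{i}^{\ast}(b_{2})=-\mu(\av_{i})$. Hence
$b' \in \CB_{r_{i}}^{+}(\mu)$ and $c=b \cdot_{r_{i}} b'$, and again we
can take $y=r_{i}$.
\end{proof}

By Propositions~\ref{prop:unique}\,(1) and \ref{prop:op}, the products
form a subcrystal of $\CB(\lambda+\mu)$, on which
$b \cdot_{x} b' \mapsto b \otimes b'$ is a well-defined strict
morphism. Since $u_{\lambda+\mu}=u_{\lambda} \cdot_{e} u_{\mu}$, we
obtain:

\begin{thm} \label{thm:tensor}
For compatible $\lambda$ and $\mu$, there is a strict morphism
$\CB_{0}(\lambda+\mu) \rightarrow
\CB_{0}(\lambda) \otimes \CB_{0}(\mu)$
that sends $u_{\lambda+\mu}$ to $u_{\lambda} \otimes u_{\mu}$.
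\end{thm}

\subsection{Stabilizer of the extremal element.}

The next result is proved in \cite{INS} for level-zero weights in
untwisted affine type.

\begin{thm} \label{thm:stab}
For every $\lambda \in P$, the stabilizer of $u_{\lambda}$ in $W$ is
$W_{\lambda}^{0}$.
\end{thm}

\begin{proof}
In a normal crystal, $r_{i}$ fixes each $b$ with $(\wt b)(\av_{i})=0$.
By conjugation, $r_{\beta}$ fixes each $b$ with $(\wt b)(\bv)=0$. So
$W_{\lambda}^{0}$ fixes $u_{\lambda}$.

Conversely, let $wu_{\lambda}=u_{\lambda}$; in particular
$w\lambda=\lambda$. We may assume that $w$ has minimal length in
$wW_{\lambda}^{0}$, and must show that $w=e$. By minimality,
$\lambda(\bv) \ne 0$ for all $\beta$ in the finite set
$J:=R_{+} \cap w^{-1}(-R_{+})$. Put $\rho:=\sum_{i}\Lambda_{i}$, choose
an integer $N \ge 1$ with $N>\rho(\bv)$ for all $\beta \in J$, and set
$\lambda_{\pm}:=N\lambda \pm \rho$.

For any $\theta \in P$, there are strict embeddings
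\[
\CB_{0}(\rho+\theta) \hookrightarrow \CB(\rho) \otimes \CB_{0}(\theta),
\qquad
\CB_{0}(\theta-\rho) \hookrightarrow \CB_{0}(\theta) \otimes \CB(-\rho),
\]
with $u_{\rho+\theta} \mapsto u_{\rho} \otimes u_{\theta}$ and
$u_{\theta-\rho} \mapsto u_{\theta} \otimes u_{-\rho}$. Indeed, write
$\theta=\mu-\nu$ with $\mu,\nu$ dominant, and use \eqref{eq:munu}
together with $\CB(\rho+\mu) \hookrightarrow \CB(\rho) \otimes \CB(\mu)$
and $\CB(-\nu-\rho) \hookrightarrow \CB(-\nu) \otimes \CB(-\rho)$.
With Theorem~\ref{thm:tensor}, we get strict morphisms
\begin{align*}
\CB_{0}(2N\lambda) & \rightarrow
\CB(\rho) \otimes \CB_{0}(2N\lambda) \otimes \CB(-\rho) \\
& \rightarrow \CB(\rho) \otimes \CB_{0}(N\lambda) \otimes
\CB_{0}(N\lambda) \otimes \CB(-\rho).
\end{align*}
The last crystal contains
$\CB_{0}(\lambda_{+}) \otimes \CB_{0}(\lambda_{-})$, and $u_{2N\lambda}$
is sent to $u_{\lambda_{+}} \otimes u_{\lambda_{-}}$. Since $w$ fixes
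$u_{2N\lambda}=S_{2N}u_{\lambda}$, it fixes
$u_{\lambda_{+}} \otimes u_{\lambda_{-}}$.

Now $\lambda_{+}(\bv)$ and $\lambda_{-}(\bv)$ have the same sign for
every $\beta \in J$. So, along a reduced expression of $w$, each simple
reflection acts factorwise, and
$w(u_{\lambda_{+}} \otimes u_{\lambda_{-}})=
wu_{\lambda_{+}} \otimes wu_{\lambda_{-}}$. Hence
$w\lambda_{+}=\lambda_{+}$. This gives $w\rho=\rho$, and so $w=e$.
\end{proof}

\section{Preliminary Results.}
\label{sec:paths}

From now on we fix $\lambda \in P$, and put $\Omega:=W/W_{\lambda}^{0}$.

\subsection{Lifted Lakshmibai--Seshadri paths.}
\label{subsec:lift}

Let $Z$ be either $\Omega$ or $W\lambda=W/W_{\lambda}$; the weight
$x\lambda$ is defined for $x \in Z$. For $\beta \in R_{+}$ with
$(x\lambda)(\bv)>0$, we draw an arrow $x \rightarrow r_{\beta}x$ with
label $\beta$. The height of $x\lambda$ drops by at least $1$ along an
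arrow. So the arrows generate a partial order, in which $x<y$ if
$x \rightarrow y$, and the chains between two given elements have
bounded length. An arrow $x \rightarrow y$ is a cover if there is no
chain of two or more arrows from $x$ to $y$. On $W\lambda$, this is
the order of \cite[\S4]{L}, and the covers are the pairs at
distance $1$.

For $i \in I$, put $n_{i}(x):=(x\lambda)(\av_{i})$, and let
$x^{-} \le x^{+}$ be the elements $x$ and $r_{i}x$ arranged in
increasing order; they coincide if $n_{i}(x)=0$. The following lemma
is a variant of the lemmas on this order in \cite[\S4]{L}.

\begin{lem} \label{lem:cover}
{\rm(1)} If $x \le y$, then $x^{-} \le y^{-}$ and $x^{+} \le y^{+}$.

\noindent{\rm(2)} An arrow with simple label is a cover. An arrow
$x \rightarrow y$ with non-simple label $\beta$, where
$\beta(\av_{i})>0$, is a cover if and only if $n_{i}(x)n_{i}(y)>0$ and
$r_{i}x \rightarrow r_{i}y$ is a cover.

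\noindent{\rm(3)} An arrow of $\Omega$ is a cover if and only if its
image in $W\lambda$ is a cover.
\end{lem}

\begin{proof}
(1) Consider an arrow $x \rightarrow y$ with label $\beta$. If
$\beta=\alpha_{i}$, then $x^{\pm}=y^{\pm}$. Otherwise
$r_{i}x \rightarrow r_{i}y$ is an arrow with label $r_{i}\beta$, and it
follows that $x^{\pm}<y^{\pm}$.

(2) In a chain from $x$ to $r_{i}x$, all labels must be $\alpha_{i}$,
and two such arrows cannot be consecutive. This proves the first
statement. Let $x \rightarrow y$ be a cover with non-simple label
$\beta$, and let $\beta(\av_{i})>0$, so that $n_{i}(y)<n_{i}(x)$. If
$n_{i}(y) \le 0 \le n_{i}(x)$, then $x \le r_{i}x<r_{i}y \le y$, and at
least one of the outer inequalities is strict. This is impossible, so
$n_{i}(x)n_{i}(y)>0$.

It remains to show that if $x \rightarrow y$ is a cover with label
other than $\alpha_{i}$, and $n_{i}(x)n_{i}(y)>0$, then
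$r_{i}x \rightarrow r_{i}y$ is a cover; the converse then follows by
symmetry. Suppose that there is a chain of two or more arrows from
$r_{i}x$ to $r_{i}y$. Apply $z \mapsto z^{-}$ to it if $n_{i}(x)>0$, and
$z \mapsto z^{+}$ if $n_{i}(x)<0$. The result is a chain from $x$ to
$y$, so by the proof of (1) exactly one of the original arrows has a
label other than $\alpha_{i}$. An arrow with label $\alpha_{i}$ goes
from $n_{i}>0$ to $n_{i}<0$. Hence the chain is
$r_{i}x \rightarrow y \rightarrow r_{i}y$ in the first case, and
$r_{i}x \rightarrow x \rightarrow r_{i}y$ in the second. Then
$x<r_{i}x<y$ or $x<r_{i}y<y$, a contradiction.

(3) This follows from (2) by induction on the height of the label.
\end{proof}

A lifted LS path of shape $\lambda$ is a pair
$\eta=(x_{1}>\cdots>x_{s};\ 0=a_{0}<\cdots<a_{s}=1)$, with
$x_{k} \in \Omega$ and $a_{k} \in \BQ$, that has the following
property. For each $1 \le k<s$, there is a chain of covers from
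$x_{k+1}$ to $x_{k}$, each cover $x \rightarrow r_{\beta}x$ of which
satisfies $a_{k}\,(x\lambda)(\bv) \in \BZ$. We call $x_{1}$ the initial
direction and $x_{s}$ the final direction, and identify $\eta$ with the
step function $(0,1] \rightarrow \Omega$ whose value on
$(a_{k-1},a_{k}]$ is $x_{k}$. Let $\hB(\lambda)$ be the set of lifted
LS paths, and let $\eta_{x}$ be the constant function with value $x$.

The same definition with $W\lambda$ in place of $\Omega$ gives
$\BB(\lambda)$. A chain of arrows in $W\lambda$ lifts to $\Omega$, with
any prescribed lift of its starting point. So
Lemma~\ref{lem:cover}\,(3) shows that
\[
\eta \mapsto \ol{\eta}, \qquad
\ol{\eta}(t):=\int_{0}^{t}\eta(t')\lambda\,dt',
\]
is a surjection $\hB(\lambda) \rightarrow \BB(\lambda)$. We define
$\wt$, $\ve_{i}$, $\vp_{i}$ of $\eta$ to be those of $\ol{\eta}$.

We recall the root operators from \cite[\S\S1, 2, and 4]{L}. All local
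minima of $H(t):=\ol{\eta}(t)(\av_{i})$ are integers. If $m$ is the
minimum of $H$, then $\ve_{i}(\ol{\eta})=-m$ and
$\vp_{i}(\ol{\eta})=H(1)-m$. If $\vp_{i}(\ol{\eta})>0$, let $t_{0}$ be
the last time at which $H=m$, and let $t_{1}$ be the first later time
at which $H=m+1$. Then $H$ is strictly increasing on $[t_{0},t_{1}]$,
we have $H \ge m+1$ on $[t_{1},1]$, and $f_{i}$ applies $r_{i}$ to the
directions of $\ol{\eta}$ on $(t_{0},t_{1}]$. We define $f_{i}\eta$ to
be the step function obtained by applying $r_{i}$ to the values of
$\eta$ on $(t_{0},t_{1}]$, and put $f_{i}\eta:=0$ if
$\vp_{i}(\ol{\eta})=0$. The definition of $e_{i}\eta$ is symmetric. It
will be shown in Theorem~\ref{thm:emb} that these operators preserve
$\hB(\lambda) \sqcup \{0\}$.

\subsection{Products of extremal elements.}

Any two positive multiples of $\lambda$ are compatible. The first
paragraph of the proof of Theorem~\ref{thm:stab}, applied to the
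second crystal structure, shows that $w^{\ast}$ is the identity on
$\CB(Ua_{k\lambda})$ for $w \in W_{\lambda}^{0}$. Hence $x^{\ast}$,
$\CB_{x}^{\pm}(k\lambda)$, and $\cdot_{x}$ make sense for
$x \in \Omega$. Put $u_{x}:=u_{x}^{\lambda}$; by
Theorem~\ref{thm:stab}, these elements are distinct for distinct
$x \in \Omega$. Applying Proposition~\ref{prop:change} along a chain
of arrows, we see that for $x \le y$,
\begin{equation} \label{eq:order}
\begin{gathered}
\CB_{y}^{-}(k\lambda) \subset \CB_{x}^{-}(k\lambda), \qquad
\CB_{x}^{+}(l\lambda) \subset \CB_{y}^{+}(l\lambda), \\
b \cdot_{x} b'=b \cdot_{y} b' \quad \text{for }
b \in \CB_{y}^{-}(k\lambda),\ b' \in \CB_{x}^{+}(l\lambda).
\end{gathered}
\end{equation}
Call $\bx=(x_{1},\dots,x_{N}) \in \Omega^{N}$ standard if
$x_{1} \ge \cdots \ge x_{N}$. For standard $\bx$, we define
$\psi(\bx) \in \CB_{x_{1}}^{+}(N\lambda)$ recursively by
\[
\psi(x_{1}):=u_{x_{1}}, \qquad
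\psi(x_{1},\dots,x_{N}):=u_{x_{1}} \cdot_{x_{1}} \psi(x_{2},\dots,x_{N}).
\]
This makes sense by \eqref{eq:order}. Note that
$\psi(x,\dots,x)=u_{x}^{N\lambda}$.

\begin{lem} \label{lem:psi}
Let $\bx \in \Omega^{N}$ be standard.

\noindent{\rm(1)} We have $\psi(\bx) \in \CB_{x_{N}}^{-}(N\lambda)$.
If $1 \le k<N$ and $x_{k} \ge z \ge x_{k+1}$, then
\[
\psi(\bx)=\psi(x_{1},\dots,x_{k}) \cdot_{z} \psi(x_{k+1},\dots,x_{N}).
\]

\noindent{\rm(2)} The element $\psi(\bx)$ determines $\bx$.

\noindent{\rm(3)} We have $S_{m}\psi(\bx)=\psi(\bx')$, where $\bx'$ is
obtained by repeating each entry of $\bx$ $m$ times.
\end{lem}

\begin{proof}
(1) Define $\psi'(\bx) \in \CB_{x_{N}}^{-}(N\lambda)$ by
$\psi'(x_{1}):=u_{x_{1}}$ and
$\psi'(\bx):=\psi'(x_{1},\dots,x_{N-1}) \cdot_{x_{N}} u_{x_{N}}$. By
\eqref{eq:order}, the product
\[
c_{k}:=\psi'(x_{1},\dots,x_{k}) \cdot_{z} \psi(x_{k+1},\dots,x_{N})
\]
does not depend on the choice of $z$ with $x_{k} \ge z \ge x_{k+1}$.
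For $k \le N-2$, we compute both $c_{k}$ and $c_{k+1}$ with
$z=x_{k+1}$. By \eqref{eq:prod}, $z^{\ast}$ sends each of them to
\[
[\psi'(x_{1},\dots,x_{k})_{1}^{z},\ Nz\lambda,\
\psi(x_{k+2},\dots,x_{N})_{2}^{z}].
\]
Hence $\psi(\bx)=c_{1}=\cdots=c_{N-1}=\psi'(\bx)$, which proves (1).

(2) This follows from Proposition~\ref{prop:unique}\,(1) by induction
on $N$.

(3) This follows from (1) by induction on $N$, since $S_{m}$ respects
products and $S_{m}u_{x}=\psi(x,\dots,x)$.
\end{proof}

For $\bx \in \Omega^{N}$, put
$u(\bx):=u_{x_{1}} \otimes \cdots \otimes u_{x_{N}}$.

\begin{lem} \label{lem:psiop}
Let $\bx$ be standard. Then $\psi(\bx)$ and $u(\bx)$ have the same
$\wt$, $\ve_{i}$, and $\vp_{i}$. If $f_{i}^{m}u(\bx)=u(\by)$ for some
$\by \in \Omega^{N}$, then $\by$ is standard and
$f_{i}^{m}\psi(\bx)=\psi(\by)$. The same holds for $e_{i}^{m}$.
\end{lem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:op} by
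induction. Successive applications of $f_{i}$ move through the factors
from left to right, and each $u_{y_{j}}$ lies at an end of its
$i$-string. So we may assume that only one factor changes, say the
$j$-th; then $m=n_{i}(x_{j})>0$ and $y_{j}=r_{i}x_{j}=x_{j}^{+}$. If
$j>1$, the signature rule gives $n_{i}(x_{j-1}) \le 0$, for otherwise
the $(j-1)$-st factor would have an uncancelled plus sign. Hence
$x_{j-1}=x_{j-1}^{+} \ge x_{j}^{+}$ by Lemma~\ref{lem:cover}\,(1), and
$\by$ is standard.

We now use induction on $N$, the case $N=1$ being trivial. Apply
Proposition~\ref{prop:op} $m$ times to
$u_{x_{1}} \cdot_{x_{1}} \psi(x_{2},\dots,x_{N})$. Its exceptional case
never occurs. Indeed, if $j=1$, then $f_{i}$ acts on the first factor
at each step, so that this factor has $\vp_{i}>0$. If $j>1$, then the
first factor remains $u_{x_{1}}$, and $\vp_{i}(u_{x_{1}})=0$ implies
$n_{i}(x_{1}) \le 0$. Therefore
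\[
f_{i}^{m}\psi(\bx)=u_{y_{1}} \cdot_{x_{1}} \psi(y_{2},\dots,y_{N}).
\]
Since $y_{1} \ge x_{1} \ge y_{2}$, this is $\psi(\by)$ by
Lemma~\ref{lem:psi}\,(1).

If $e_{i}^{m}u(\bx)=u(\by)$, then $\by$ is standard by the symmetric
argument, with $x^{-}$ in place of $x^{+}$. We then apply the result
for $f_{i}^{m}$ to $\by$.
\end{proof}

\subsection{Integrality.}

Let $\eta:(0,1] \rightarrow \Omega$ be a weakly decreasing step
function which is constant on each interval $((k-1)/N,\,k/N]$. We put
\[
\psi_{N}(\eta):=\psi\bigl(\eta(1/N),\eta(2/N),\dots,\eta(1)\bigr)
\in \CB(N\lambda).
\]
By Lemma~\ref{lem:psi}\,(3), we have
$\psi_{mN}(\eta)=S_{m}\psi_{N}(\eta)$.

\begin{prop} \label{prop:int}
We have $\psi_{N}(\eta) \in S_{N}\CB(\lambda)$ if and only if
$\eta \in \hB(\lambda)$.
\end{prop}

\begin{proof}
Assume that $\psi_{N}(\eta)=S_{N}c$, and put $x_{k}:=\eta(k/N)$. Let
$x \rightarrow y=r_{\beta}x$ be any cover with $x_{k+1} \le x$ and
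$y \le x_{k}$. By Lemma~\ref{lem:psi}\,(1), for $z=x$ and for $z=y$,
\[
\wt\psi(x_{1},\dots,x_{k})=kz\lambda+N\wt c_{1}^{z}.
\]
Subtracting, we get $(k/N)(x\lambda)(\bv)\,\beta \in Q$. A real root is
a primitive vector of $Q$, so $(k/N)(x\lambda)(\bv) \in \BZ$. Thus
every chain of covers from $x_{k+1}$ to $x_{k}$ has the required
property, and $\eta \in \hB(\lambda)$.

For the converse, we first treat a single cover.

\vspace{1.5mm}

\noindent{\it Claim.} Let $x \rightarrow y=r_{\beta}x$ be a cover, let
$n:=(x\lambda)(\bv)$, and let $0<k<N$ with $kn/N \in \BZ$. Then
$c:=\psi(y,\dots,y,x,\dots,x)$, with $k$ entries $y$ and $N-k$ entries
$x$, lies in $S_{N}\CB(\lambda)$.

\vspace{1.5mm}

We use induction on $\Ht\beta$. If $\beta=\alpha_{i}$, then
$c=f_{i}^{kn}\psi(x,\dots,x)=S_{N}(f_{i}^{kn/N}u_{x})$ by
Lemma~\ref{lem:psiop}. Otherwise choose $i$ with $\beta(\av_{i})>0$. By
Lemma~\ref{lem:cover}\,(2), $n_{i}(x)$ and $n_{i}(y)$ have the same
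sign, and $r_{i}x \rightarrow r_{i}y$ is a cover. This cover has the
same $n$, and its label $r_{i}\beta$ has smaller height. By
Lemma~\ref{lem:psiop},
$r_{i}c=\psi(r_{i}y,\dots,r_{i}y,r_{i}x,\dots,r_{i}x)$, which lies in
$S_{N}\CB(\lambda)$ by the inductive assumption. Since
$S_{N}\CB(\lambda)$ is stable under $W$, the claim follows.

Now let $\eta \in \hB(\lambda)$. Join the chains in the definition of
$\eta$ into one chain of covers
$y_{r} \rightarrow \cdots \rightarrow y_{1} \rightarrow y_{0}$, from the
final direction to the initial direction. Let $\tau_{j}$ be the break
point of $\eta$ to which $y_{j} \rightarrow y_{j-1}$ belongs. Put
$\eta_{(j)}(t):=\min(\eta(t),y_{j})$. Then $\eta_{(0)}=\eta$, and
$\psi_{N}(\eta_{(r)})=S_{N}u_{y_{r}}$. So it suffices to show that
$\psi_{N}(\eta_{(j)}) \in S_{N}\CB(\lambda)$ implies
$\psi_{N}(\eta_{(j-1)}) \in S_{N}\CB(\lambda)$.

Put $x:=y_{j}$, $y:=y_{j-1}$, and $k:=N\tau_{j}$. The functions
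$\eta_{(j)}$ and $\eta_{(j-1)}$ agree on $(\tau_{j},1]$, and are equal
to $x$ and $y$, respectively, on $(0,\tau_{j}]$. By
Lemma~\ref{lem:psi}\,(1), there is
$b' \in \CB_{x}^{+}((N-k)\lambda)$ such that
$\psi_{N}(\eta_{(j)})=u_{x}^{k\lambda} \cdot_{x} b'$ and
$\psi_{N}(\eta_{(j-1)})=u_{y}^{k\lambda} \cdot_{x} b'$. With
$b_{1}:=(u_{y}^{k\lambda})_{1}^{x}$, $b_{2}:=(b')_{2}^{x}$, and $c$ as
in the claim, we thus have
\begin{gather*}
x^{\ast}c=[b_{1},Nx\lambda,u_{-\infty}], \qquad
x^{\ast}\psi_{N}(\eta_{(j)})=[u_{\infty},Nx\lambda,b_{2}], \\
x^{\ast}\psi_{N}(\eta_{(j-1)})=[b_{1},Nx\lambda,b_{2}].
\end{gather*}
The first two equalities show that $b_{1} \in S_{N}\CB(\infty)$ and
$b_{2} \in S_{N}\CB(-\infty)$. By the third,
$\psi_{N}(\eta_{(j-1)})=S_{N}d$ for some $d \in \CB(Ua_{\lambda})$.
Finally $d \in \CB(\lambda)$, because $S_{N}d \in \CB(N\lambda)$.
\end{proof}

\section{Main Results.}
\label{sec:main}

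\subsection{Embedding theorem.}

For $\eta \in \hB(\lambda)$, choose a common denominator $N$ of its
break points. By Proposition~\ref{prop:int}, there is a unique
$\Psi_{\lambda}(\eta) \in \CB(\lambda)$ such that
\[
S_{N}\Psi_{\lambda}(\eta)=\psi_{N}(\eta).
\]
It does not depend on $N$, since
$\psi_{mN}(\eta)=S_{m}\psi_{N}(\eta)$. The following theorem contains
Theorem~\ref{ithm:emb}.

\begin{thm} \label{thm:emb}
{\rm(1)} The set $\hB(\lambda) \sqcup \{0\}$ is stable under the root
operators. The map $\Psi_{\lambda}$ is a strict embedding of crystals
with $\Psi_{\lambda}(\eta_{x})=u_{x}$ for $x \in \Omega$. In
particular, it maps $\hB_{0}(\lambda)$ isomorphically onto
$\CB_{0}(\lambda)$.

\noindent{\rm(2)} An element $c \in \CB(\lambda)$ lies in the image of
$\Psi_{\lambda}$ if and only if $S_{N}c=\psi(\bx)$ for some $N$ and
some standard $\bx \in \Omega^{N}$.

\noindent{\rm(3)} If the final direction of $\eta$ is $\ge z$, then
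$\Psi_{\lambda}(\eta) \in \CB_{z}^{-}(\lambda)$. If the initial
direction is $\le z$, then
$\Psi_{\lambda}(\eta) \in \CB_{z}^{+}(\lambda)$.

\noindent{\rm(4)} Let $c=\Psi_{\lambda}(\eta)$. For each rational
number $0<t<1$, the point $\ol{\eta}(t)$ is the unique element of
greatest height in the set
$\{t\,x\lambda+\wt c_{1}^{x} \mid x \in W\}$.
\end{thm}

\begin{proof}
(1) Injectivity follows from Lemma~\ref{lem:psi}\,(2), and
$\Psi_{\lambda}(\eta_{x})=u_{x}$ by definition. Let
$\eta \in \hB(\lambda)$ and $i \in I$. Choose a common denominator $N$
of the break points and, if $f_{i}\eta \ne 0$, of the times
$t_{0},t_{1}$ in \S\ref{subsec:lift}. Put $x_{k}:=\eta(k/N)$. In the
signature rule for $u(\bx)$, the $k$-th factor contributes
$|n_{i}(x_{k})|$ signs, all equal to the sign of $n_{i}(x_{k})$. These
signs are the unit steps of the function $NH$. So $\wt$, $\ve_{i}$,
$\vp_{i}$ of $u(\bx)$ are $N$ times those of $\eta$. By
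Lemma~\ref{lem:psiop}, $\Psi_{\lambda}$ preserves $\wt$, $\ve_{i}$,
$\vp_{i}$.

Assume that $f_{i}\eta \ne 0$. The $N$ leftmost uncancelled plus signs
are exactly those of the factors with $Nt_{0}<k \le Nt_{1}$. Thus
$f_{i}^{N}u(\bx)=u(\by)$, where $y_{k}=(f_{i}\eta)(k/N)$. By
Lemma~\ref{lem:psiop}, the function $f_{i}\eta$ is weakly decreasing,
and
\[
\psi_{N}(f_{i}\eta)=f_{i}^{N}\psi_{N}(\eta)=
S_{N}\bigl(f_{i}\Psi_{\lambda}(\eta)\bigr).
\]
By Proposition~\ref{prop:int}, we have $f_{i}\eta \in \hB(\lambda)$, and
$\Psi_{\lambda}(f_{i}\eta)=f_{i}\Psi_{\lambda}(\eta)$. The argument for
$e_{i}$ is symmetric. So $\hB(\lambda)$ is identified with a subcrystal
of $\CB(\lambda)$.

(2) This restates Proposition~\ref{prop:int}.

(3) We have $\psi(\bx) \in
\CB_{x_{1}}^{+}(N\lambda) \cap \CB_{x_{N}}^{-}(N\lambda)$. Now use
\eqref{eq:order}, and the fact that $S_{N}c \in \CB_{z}^{\pm}(N\lambda)$
if and only if $c \in \CB_{z}^{\pm}(\lambda)$.

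(4) Choose $N$ with $k:=Nt \in \BZ$. By Lemma~\ref{lem:psi}\,(1), the
element $S_{N}c$ is a product for the pair $(k\lambda,(N-k)\lambda)$,
and its first factor has weight $N\ol{\eta}(t)$. Since
$p_{x}(S_{N}c)=N(t\,x\lambda+\wt c_{1}^{x})$, the assertion follows
from Proposition~\ref{prop:unique}\,(2).
\end{proof}

\subsection{Isomorphism theorem.}

We can now prove Theorem~\ref{ithm:cover} and its corollary.

\begin{thm} \label{thm:cover}
There is a unique strict morphism
$\Phi_{\lambda}:\CB_{0}(\lambda) \rightarrow \BB_{0}(\lambda)$ with
$\Phi_{\lambda}(u_{\lambda})=\pi_{\lambda}$. It is surjective, and its
fibers are the orbits of a free action of $\Gamma_{\lambda}$ by crystal
automorphisms. In particular, $\Phi_{\lambda}$ is an isomorphism if and
only if $W_{\lambda}$ is generated by reflections.
\end{thm}

\begin{proof}
Identify $\CB_{0}(\lambda)$ with $\hB_{0}(\lambda)$ by
$\Psi_{\lambda}$, and put $\Phi_{\lambda}(\eta):=\ol{\eta}$. This is a
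strict morphism by the definition of the root operators. It is unique
and surjective because both crystals are connected.

The group $\Gamma_{\lambda}$ acts freely on $\Omega$ from the right.
This action commutes with that of $W$, and preserves the weights
$x\lambda$ and the arrows. Hence $\Gamma_{\lambda}$ acts freely on
$\hB(\lambda)$, commutes with the root operators, and does not change
$\ol{\eta}$. Every $\eta_{x}$ lies in $\hB_{0}(\lambda)$, since
$\Psi_{\lambda}(\eta_{x})=u_{x}$. So $\Gamma_{\lambda}$ preserves
$\hB_{0}(\lambda)$.

Suppose that $\ol{\eta}=\pi_{\lambda}$. Distinct directions of $\eta$
have weights of distinct heights, so $\eta=\eta_{x}$ for some $x$ with
$x\lambda=\lambda$. Thus the fiber over $\pi_{\lambda}$ is the orbit of
$\eta_{e}$. Any other fiber is carried into this one, injectively and
$\Gamma_{\lambda}$-equivariantly, by a monomial in the root operators.
So it is a single orbit as well.
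\end{proof}

\begin{rem}
The group $\Gamma_{\lambda}$ is trivial if $\lambda$ is dominant
\cite[Proposition 3.12]{Kac}, if $\Fg$ has rank $2$, and if $\lambda$
is a positive multiple of a level-zero fundamental weight
(cf.\ \cite[\S5]{Kas3}). So Theorem~\ref{thm:cover} contains the
isomorphisms $\CB_{0}(\lambda) \cong \BB_{0}(\lambda)$ of \cite{Kas2},
\cite{J}, \cite{NS1}, \cite{NS2}, \cite{SY}, and \cite{H1}. It also
gives such an isomorphism, in every type, whenever $W_{\lambda}$ is
trivial.
\end{rem}

\subsection{Elements that do not come from paths.}

In this subsection $I=\{1,2\}$, and the Cartan matrix satisfies
$a:=a_{12}a_{21}>4$. We assume that $W\lambda$ contains neither a
dominant nor an antidominant weight. After exchanging the indices if
necessary, we have $n:=\lambda(\av_{1})>0$ and
$m:=-\lambda(\av_{2})>0$.

Each $x \in W$ is the source of exactly one arrow with simple label,
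and the target of exactly one. The Cayley graph of $W$ is a line, so
$\Ht(x\lambda)$ is strictly monotone along it. Hence $W_{\lambda}$ is
trivial, $\Omega=W$, and $\hB(N\lambda)=\BB(N\lambda)$ for all $N \ge 1$.
The following is the precise form of Theorem~\ref{ithm:non}.

\begin{thm} \label{thm:non}
For all sufficiently large $N$, there is an element
$c \in \CB_{r_{2}}^{-}(N\lambda)$ which is not in the image of
$\Psi_{N\lambda}$. The dimension of the weight space of weight $\wt c$
in $U^{-}v_{r_{2}}^{N\lambda}$ is strictly greater than the number of
paths in $\BB(N\lambda)$ of that weight with final direction
$\ge r_{2}$.
\end{thm}

\begin{proof}
The rays through the positive real coroots accumulate only at the two
isotropic rays. These are irrational, because $a(a-4)$ is not a
square. So $\lambda$ does not vanish on them. Nor does it vanish on a
real coroot, because $W_{\lambda}$ is trivial. By compactness, every
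weight close enough to $\lambda$ has the same sign as $\lambda$ on all
real coroots. Hence, for large $N$, the weights
\[
\mu:=\lfloor N/2 \rfloor\lambda+\Lambda_{1}, \qquad
\mu':=\lceil N/2 \rceil\lambda-\Lambda_{1}
\]
are compatible. Put $k:=\mu(\av_{1})$ and $l:=-\mu'(\av_{2})$, so that
\begin{equation} \label{eq:kl}
\frac{k}{Nn}+\frac{l}{Nm}=1+\frac{1}{Nn}>1.
\end{equation}
We have $f_{1}^{k}u_{\mu}=[f_{1}^{k}u_{\infty},\mu,u_{-\infty}]
\in \CB_{e}^{-}(\mu)$ and
$e_{2}^{l}u_{\mu'}=[u_{\infty},\mu',e_{2}^{l}u_{-\infty}]
\in \CB_{e}^{+}(\mu')$. By Proposition~\ref{prop:unique}\,(1), their
product
\[
c:=[f_{1}^{k}u_{\infty},\ N\lambda,\ e_{2}^{l}u_{-\infty}]
\]
lies in $\CB(N\lambda)$. By \eqref{eq:rstar}, it lies in
$\CB_{r_{1}}^{+}(N\lambda) \cap \CB_{r_{2}}^{-}(N\lambda)$.

Suppose that $c=\Psi_{N\lambda}(\eta)$. Write
$S_{M}c=\psi(x_{1},\dots,x_{M})$ with $M \ge 2$, where $\psi$ is formed
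for the shape $N\lambda$. Then $v(S_{M}c)$ lies in both
$U^{+}v_{r_{1}}^{MN\lambda}$ and $U^{-}v_{r_{2}}^{MN\lambda}$, and
$\Delta$ maps each Demazure submodule into the tensor product of the
corresponding Demazure submodules. Apply
Proposition~\ref{prop:unique}\,(1) to the factorizations of $S_{M}c$
that split off the first and the last entry. We obtain
\[
v^{N\lambda}_{x_{1}} \in U^{+}v^{N\lambda}_{r_{1}}, \qquad
v^{N\lambda}_{x_{M}} \in U^{-}v^{N\lambda}_{r_{2}}.
\]
Therefore
$\Ht(r_{1}\lambda) \le \Ht(x_{j}\lambda) \le \Ht(r_{2}\lambda)$ for all
$j$, which means that $x_{j} \in \{r_{1},e,r_{2}\}$. So
$\wt c=N\lambda-k\alpha_{1}+l\alpha_{2}$ lies in the convex hull of
$N\lambda-Nn\alpha_{1}$, $N\lambda$, and $N\lambda+Nm\alpha_{2}$. This
contradicts \eqref{eq:kl}.

By Theorem~\ref{thm:emb}\,(3), $\Psi_{N\lambda}$ maps the paths with
final direction $\ge r_{2}$ injectively into
$\CB_{r_{2}}^{-}(N\lambda) \setminus \{c\}$. The weight spaces of
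$U^{-}v_{r_{2}}^{N\lambda}$ are finite-dimensional, so the last
assertion follows.
\end{proof}

\begin{rem}
For example, if $a_{12}=a_{21}=-3$, then $2\Lambda_{1}-\Lambda_{2}$ and
$\Lambda_{1}-2\Lambda_{2}$ are compatible, and the element
$[f_{1}^{2}u_{\infty},\,3\Lambda_{1}-3\Lambda_{2},\,e_{2}^{2}u_{-\infty}]$
of $\CB(3\Lambda_{1}-3\Lambda_{2})$ does not come from a path. In
contrast, $\CB(\Lambda_{1}-\Lambda_{2})$ is connected \cite{SY}. The
theorem rules out every isomorphism $\BB(N\lambda) \cong \CB(N\lambda)$
that matches the Demazure subsets; it says nothing about isomorphisms
that ignore them. A polyhedral description of the whole of
$\CB(\lambda)$ in hyperbolic rank $2$ is given in \cite{H2}.
\end{rem}

{\small
\setlength{\baselineskip}{12pt}
}

\end{document}
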